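\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\TM}{\mathcal{T\!M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\sy}[1]{\mathtt{#1}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\red}{\longrightarrow}
\newcommand{\nat}{\mathtt{nat}}
\newcommand{\lift}{\mathtt{lift}}
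\newcommand{\flatten}{\mathtt{flatten}}

\title{Complete Interpretations for\\ Polymorphic Higher-order Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czajka and Kop extended polynomial interpretations to rewriting with impredicative polymorphism. They oriented 21 of the 28 rules of IPC2, intuitionistic second-order propositional logic with all permutative conversions. We replace their polynomials by the continuous functionals of one untyped lattice model over $\N\cup\{\infty\}$. The resulting method is complete: a countable, finitely branching polymorphic functional system terminates if and only if a single safe and finite interpretation in this model orients all its rules strictly. We give an explicit such interpretation for all of IPC2, even with quantifiers of every kind. We also prove that no safe polynomial interpretation orients all the rules of IPC2, even weakly.
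\end{abstract}

\section{Introduction}

An interpretation proves termination by giving each term a value, computed from the values of its subterms, which drops at every rewrite step. For simply typed systems the values are monotonic functionals, following Gandy~\cite{Gandy} and van de Pol~\cite{Pol}. Higher-order polynomials~\cite{FK} are a special case. These functionals are defined by induction on types, which is not possible when a type variable may be instantiated by the type that binds it.

Czajka and Kop~\cite{CK} overcame this difficulty for polynomials. They interpret \emph{Polymorphic Functional Systems} (PFSs) in an extension of System~$\sy{F}_\omega$ by addition and multiplication, and their main theorem says that every \emph{safe} interpretation gives a reduction pair. They do not treat general monotonic functionals. Their main application is IPC2, where they orient all rules except the seven that move an elimination into an existential elimination, such as
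\begin{equation}\tag{$*$}\label{eq:star}
\sy{let}(\sy{let}(s,\Lambda\alpha.\lambda x.t),u)\red
\sy{let}(s,\Lambda\alpha.\lambda x.\sy{let}(t,u)).
\end{equation}
They ask for an improvement of the method which handles these rules, and they record termination of the full system as open.

We prove three results.
\begin{enumerate}
\item There is a reduction pair theorem for arbitrary continuous functionals over the extended natural numbers (Theorem~\ref{thm:pair}), and it has a converse: every terminating, countable, finitely branching PFS is strictly oriented by one such pair (Theorem~\ref{thm:complete}).
\item One explicit interpretation strictly orients all 28 rules of IPC2. It also covers quantifiers of all kinds and a larger class of permutations (Theorem~\ref{thm:ipc}).
\item No safe interpretation in the sense of~\cite{CK} orients both~\eqref{eq:star} and the $\beta$-rule for~$\exists$, even weakly (Theorem~\ref{thm:no}).
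\end{enumerate}
Thus, on countable finitely branching systems, the new method proves everything that the polynomial method proves with any number of rule removal steps, and IPC2 separates the two.

\medskip\noindent\textbf{Related work.}
Well-founded monotone algebras characterise termination of first-order rewriting (see~\cite{Zantema}), and Hamana~\cite{Hamana} gives such a characterisation for second-order rewriting with binders. In these results the carrier and its order may be chosen freely, so the terms themselves can serve. Here both are fixed in advance, and all operations must be continuous.

Berger~\cite{Berger} and Coquand and Spiwack~\cite{CS} prove normalisation in an untyped domain and use types only to exclude a bad value. We borrow this division of labour. Their semantics is designed for functions defined by pattern matching on constructors, and it is not a decreasing measure. Domain-theoretic ideas for termination also appear in~\cite{Kahrs}.

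Van de Pol and Schwichtenberg~\cite{PS} treat first-order existential permutations by interpretation. From them we take the idea of weighting an elimination by a rapidly growing function of its major premise. Second-order systems with permutative conversions have been handled by reducibility~\cite{TM,Tatsuta}; in particular, \cite{Tatsuta} covers Curry-style IPC2 without primitive~$\bot$. Related calculi have been handled by biorthogonality~\cite{Abel} and by translations that pass continuations and garbage~\cite{IN,EMP}. The proof for full IPC2 in~\cite{Wojdyga} is reported in~\cite{CK} to be incorrect, and we know of no published replacement. Those techniques may well extend to the full system. Our proof gives in addition a compositional numerical measure which drops at every step.

\medskip\noindent\textbf{Our approach.}
The notion of safety, and the use of pointwise arithmetic, come from~\cite{CK}. We proceed as follows:
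\begin{itemize}
\item we take a lattice $D$ whose elements are at once functions on $D$ and carriers of a \emph{weight} in $\N\cup\{\infty\}$ (Section~\ref{sec:domain});
\item we interpret terms in $D$, and show how types ensure that weights are finite (Section~\ref{sec:pair});
\item we obtain completeness by coding each term as a table of its reducts (Section~\ref{sec:complete}).
\end{itemize}
Weak monotonicity is automatic in $D$, and no normalisation theorem is needed for the interpretations themselves. Section~\ref{sec:ipc} treats IPC2 and does not depend on Section~\ref{sec:complete}. Section~\ref{sec:no} proves the negative result.

\section{Preliminaries}\label{sec:prelim}

We recall the framework of~\cite{CK}. \emph{Kinds} are built from $*$ by~$\Rightarrow$. \emph{Type constructors} are those of System~$\sy{F}_\omega$ over a set of type constructor symbols, and those of kind $*$ are \emph{types}. We identify $\beta$-convertible type constructors and write $\Tc_\kappa$ for the set of those of kind~$\kappa$. A type is an \emph{atom} if its normal form is neither an arrow nor a quantification. There is a countably infinite supply of variables of each type and of each kind. Every function symbol $\sy f$ has a closed type
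\[
\forall\alpha_1\ldots\forall\alpha_n.\,\sigma_1\to\dots\to\sigma_k\to\tau
\]
with $\tau$ an atom. We call $k$ its \emph{arity}.

\begin{defn}
\emph{Terms} are the well-typed Church-style expressions built by
\[
s,t::=x\mid \sy f\mid\lambda x.s\mid\Lambda\alpha.s\mid s\cdot t\mid s*\tau
\]
in which the left part of every application $s\cdot t$ has the form $\sy f*\tau_1*\dots*\tau_n\cdot s_1\cdots s_m$, with $m$ less than the arity of~$\sy f$. In $\Lambda\alpha.s$, the variable $\alpha$ must not be free in the type of a free variable of~$s$. We write $\sy f_{\tau_1,\dots,\tau_n}(s_1,\dots,s_m)$ for an applied symbol, and often omit the subscripts.

A \emph{replacement} $\delta$ is a capture-avoiding simultaneous substitution which sends each type constructor variable to a type constructor of the same kind, and each variable $x:\sigma$ to a term of type~$\delta\sigma$.
\end{defn}

\begin{defn}
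A \emph{PFS} consists of a signature and a set of rules $\ell\red r$ which is closed under replacements. Here $\ell$ and $r$ are terms of the same type with $\FV(r)\subseteq\FV(\ell)$. The rewrite steps are $C[\ell]\red C[r]$ for contexts~$C$. The PFS is \emph{countable} if its signature is, and \emph{finitely branching} if every term has finitely many one-step reducts.
\end{defn}

We take it as part of this definition that $C[r]$ is a term whenever $C[\ell]$ is. This is automatic unless some left-hand side is a function symbol with missing term arguments. It matters only in Section~\ref{sec:complete}.

\begin{defn}
A \emph{reduction pair} consists of a quasi-order $\succeq$ and a well-founded order $\succ$ on terms of equal type. Both must be preserved by contexts, and both ${\succ}\circ{\succeq}$ and ${\succeq}\circ{\succ}$ must be included in~$\succ$. A rule is oriented \emph{weakly} if $\ell\succeq r$, and \emph{strictly} if $\ell\succ r$.
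\end{defn}

\section{A lattice of interpretations}\label{sec:domain}

\subsection{The lattice and its operations}

Let $\Nb=\N\cup\{\infty\}$, with $0\times\infty=0$. Continuity and openness refer to the Scott topology. We use one standard fact of domain theory, obtained by the inverse limit construction~\cite{Scott,AJ}: \emph{there is an algebraic complete lattice $D$, with countably many compact elements, which is order-isomorphic to the lattice of continuous maps $D^\N\to\Nb$.} This presentation of Scott's model by functions on streams is that of Streicher and Reus~\cite{SR}.

We identify each $x\in D$ with the corresponding function on streams $q=(q_0,q_1,\dots)$. Suprema $\bigsqcup$ and binary infima $\sqcap$ are computed pointwise. We identify $n\in\Nb$ with the constant function, so $0$ is the least element.

\begin{defn}
For $x,y\in D$ and continuous $F:D\to D$, put
\[
(x\cdot y)(q)=x(y,q_0,q_1,\dots),\qquad
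(\blam d.F(d))(q)=F(q_0)(q_1,q_2,\dots).
\]
Let $x\oplus y$ and $x\otimes y$ be the pointwise sum and product, with $\otimes$ binding more strongly. The \emph{weight} of $x$ is $|x|=x(0,0,\dots)$. We write $\Fin$ for the set of elements of finite weight.
\end{defn}

All these operations are continuous. The following laws are immediate, and we use them without comment. Here $\circ$ is $\oplus$ or~$\otimes$.
\begin{gather*}
(\blam d.F(d))\cdot y=F(y),\qquad n\cdot y=n,\qquad
(x\circ x')\cdot y=(x\cdot y)\circ(x'\cdot y),\\
|x\circ y|=|x|\circ|y|,\qquad |x\cdot0|=|x|\le x,\qquad
x\ge x'\iff x\cdot y\ge x'\cdot y\text{ for all }y.
\end{gather*}
Constants and weights play the roles of $\lift$ and $\flatten$ in~\cite{CK}.

\begin{defn}
A monotone map $F:D\to D$ is \emph{safe} if $F(x\oplus1)\ge F(x)\oplus1$ for all~$x$.
\end{defn}

Several maps below have the form $x\mapsto\bigsqcup\{G_i(x)\mid x\in U_i\}$, with each $G_i$ continuous and each $U_i$ open. Such a map is continuous, being a supremum of continuous maps.

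We also need to store a sequence of numbers in a single element. Let $\iota_j$ be the stream with $1$ at position $j$ and $0$ elsewhere. The condition $q\ge\iota_j$ means $|q_j|\ge1$, so it is open. For $c\in\Nb$ and $a\in\Nb^\N$ we may therefore define $\op{tab}(c,a)\in D$ by
\[
\op{tab}(c,a)(q)=\sup\bigl(\{c\}\cup\{a_j\mid q\ge\iota_j\}\bigr).
\]
This element depends continuously on $c$ and~$a$. Its weight is $c$, and its value at $\iota_j$ is $\max(c,a_j)$.

\subsection{Candidates}

Types will denote subsets of $D$, in the manner of Girard's candidates~\cite{GLT}.

\begin{defn}
A \emph{candidate} is a downward closed set $X$ with $\N\subseteq X\subseteq\Fin$ which is closed under $\oplus$ and~$\otimes$. We put $X\to Y=\{x\mid x\cdot y\in Y\text{ for all }y\in X\}$.
\end{defn}

\begin{lemma}\label{lem:cand}
$\Fin$ is a candidate. Candidates are closed under $\to$ and under intersections of non-empty families. Every candidate contains all compact elements.
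\end{lemma}

\begin{proof}
The claims on $\Fin$ and on intersections are clear. If $x\in X\to Y$, then $|x|=|x\cdot0|$ is finite because $0\in X$. The other conditions pass from $Y$ to $X\to Y$ by the laws above. The greatest element of $D$ is the supremum of the chain $\N$, so every compact element lies below some $n\in\N$.
\end{proof}

\section{A reduction pair from continuous functionals}\label{sec:pair}

\subsection{Interpretations}

Fix a PFS. An interpretation provides an operation for each way of forming a term, and a range for the variables.

\begin{defn}
An \emph{interpretation} $\J$ consists of an element $\J(\sy f)\in D$ for each function symbol, a non-empty set $V_\sigma\subseteq D$ for each type, and the following continuous maps:
\begin{itemize}
\item $\op{app}_\sigma:D\times D\to D$ and $\op{abs}_\sigma:[D\to D]\to D$ for each arrow type $\sigma$, where $[D\to D]$ is the lattice of continuous maps;
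\item $\op{inst}_{\sigma,\tau}:D\to D$ and $\op{gen}_\sigma:D^{\Tc_\kappa}\to D$ for each type $\sigma=\forall\alpha{:}\kappa.\sigma'$ and each $\tau\in\Tc_\kappa$.
\end{itemize}
A \emph{valuation} is a pair of a type constructor substitution $\omega$ and a map $\rho$ from term variables to~$D$. It is \emph{admissible} if $\rho(x)\in V_{\omega\sigma}$ for all $x:\sigma$. We put $\sem x_{\omega,\rho}=\rho(x)$, $\sem{\sy f}_{\omega,\rho}=\J(\sy f)$, and
\[
\begin{array}{rcll}
\sem{s\cdot t}_{\omega,\rho}&=&\op{app}_{\omega\sigma}(\sem s_{\omega,\rho},\sem t_{\omega,\rho})&\text{if }s:\sigma,\\
\sem{s*\tau}_{\omega,\rho}&=&\op{inst}_{\omega\sigma,\omega\tau}(\sem s_{\omega,\rho})&\text{if }s:\sigma,\\
\sem{\lambda x.s}_{\omega,\rho}&=&\op{abs}_{\omega\sigma}(d\mapsto\sem s_{\omega,\rho[x:=d]})&\text{if }\lambda x.s:\sigma,\\
\sem{\Lambda\alpha.s}_{\omega,\rho}&=&\op{gen}_{\omega\sigma}(\tau\mapsto\sem s_{\omega[\alpha:=\tau],\rho})&\text{if }\Lambda\alpha.s:\sigma.
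\end{array}
\]
We write $s\succeq^\J t$ if $\sem s\ge\sem t$ under all admissible valuations, and $s\succ^\J t$ if $\sem s\ge\sem t\oplus1$ under all admissible valuations.
\end{defn}

By induction on $s$, the value $\sem s_{\omega,\rho}$ is continuous in $\rho$ and depends on $\rho$ only through its values on $\FV(s)$. In particular, the clause for $\lambda x.s$ makes sense.

\begin{defn}\label{def:safe}
The interpretation $\J$ is \emph{safe} if:
\begin{enumerate}
\item[(a)] all maps $\op{inst}_{\sigma,\tau}$ and $\op{app}_\sigma(-,y)$ are safe;
\item[(b)] $\op{app}_{\omega\sigma}(\sem s_{\omega,\rho},-)$ is safe for every term $s\cdot t$ with $s:\sigma$ and every valuation;
\item[(c)] for $i\in\{0,1\}$, if $F(d)\ge G(d)\oplus i$ for all $d\in V_\sigma$, then $\op{abs}_{\sigma\to\tau}(F)\ge\op{abs}_{\sigma\to\tau}(G)\oplus i$;
\item[(d)] if $F(\tau)\ge G(\tau)\oplus1$ for all $\tau$, then $\op{gen}_\sigma(F)\ge\op{gen}_\sigma(G)\oplus1$.
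\end{enumerate}
It is \emph{finite} if there is an admissible valuation under which the \emph{measure} $\#s=|\sem s|$ of every term $s$ is finite.
\end{defn}

\begin{theorem}\label{thm:pair}
If $\J$ is safe and finite, then $(\succeq^\J,\succ^\J)$ is a reduction pair. If moreover all rules are strictly oriented, then every reduction from a term $s$ has at most $\#s$ steps.
\end{theorem}

\begin{proof}
Reflexivity of $\succeq^\J$, transitivity and compatibility hold pointwise. If $s\succ^\J t$ then $\#s\ge\#t+1$, so $\succ^\J$ is well-founded.

It remains to show that each term former preserves both relations. For the two kinds of application this follows from monotonicity and from (a) and~(b). For $\lambda x$ with $x:\sigma$, note that $(\omega,\rho[x:=d])$ is admissible whenever $(\omega,\rho)$ is and $d\in V_{\omega\sigma}$, and apply~(c). For $\Lambda\alpha$, let $(\omega,\rho)$ be admissible. We can make $(\omega[\alpha:=\tau],\rho)$ admissible by changing $\rho$ on the variables whose type contains~$\alpha$. These are not free in the two bodies being compared, so the assumed inequality holds at $(\omega[\alpha:=\tau],\rho)$ for every~$\tau$. Now apply monotonicity or~(d).

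If all rules are strictly oriented, it follows that every step lowers the measure.
\end{proof}

\subsection{Standard interpretations}

In applications one can usually let abstraction and application mean what they say. Safety and finiteness are then checked one symbol at a time.

\begin{defn}
An interpretation is \emph{standard} if $V_\sigma=D$, $\op{app}_\sigma(x,y)=x\cdot y$, $\op{abs}_\sigma(F)=\blam d.F(d)$, $\op{inst}_{\sigma,\tau}(x)=x$, and $\op{gen}_\sigma$ is evaluation at some fixed type constructor.
\end{defn}

For standard $\J$, the value $\sem s_\rho$ does not depend on~$\omega$. It is the usual denotation of the untyped $\lambda$-term obtained by erasing all types from~$s$. In particular, $\sem{s[x:=t]}_\rho=\sem s_{\rho[x:=\sem t_\rho]}$.

\begin{lemma}\label{lem:stdsafe}
A standard interpretation is safe if, for each symbol $\sy f$ of arity $k$, the map $(d_1,\dots,d_k)\mapsto\J(\sy f)\cdot d_1\cdots d_k$ is safe in each argument.
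\end{lemma}

\begin{proof}
Conditions (a), (c) and (d) follow from the laws of Section~\ref{sec:domain}. In (b) we have $\sem s=\J(\sy f)\cdot d_1\cdots d_m$ with $m<k$. The inequality $\sem s\cdot(y\oplus1)\ge\sem s\cdot y\oplus1$ may be checked after applying both sides to $k-m-1$ further arguments, and then it is the hypothesis.
\end{proof}

\begin{defn}
Let $\Cb_*$ be the set of candidates, and let $\Cb_{\kappa\Rightarrow\kappa'}$ be the set of all functions $\Cb_\kappa\to\Cb_{\kappa'}$. Suppose that $\TM$ and $\xi$ assign an element of $\Cb_\kappa$ to each type constructor symbol and each variable of kind~$\kappa$, respectively. We define $\sem\sigma_\xi$ by reading abstraction and application of type constructors set-theoretically, with
\[
\sem{\sigma\to\tau}_\xi=\sem\sigma_\xi\to\sem\tau_\xi,\qquad
\sem{\forall\alpha{:}\kappa.\sigma}_\xi=\bigcap_{Z\in\Cb_\kappa}\sem\sigma_{\xi[\alpha:=Z]}.
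\]
A standard interpretation is \emph{well-typed} if, for some $\TM$, we have $\J(\sy f)\in\sem\sigma$ for all symbols $\sy f:\sigma$.
\end{defn}

By Lemma~\ref{lem:cand}, types denote candidates. As in any set-theoretic model of the simply typed $\lambda$-calculus, $\sem\sigma_\xi$ respects $\beta$-conversion, and $\sem{\sigma[\alpha:=\tau]}_\xi=\sem\sigma_{\xi[\alpha:=\sem\tau_\xi]}$.

\begin{lemma}\label{lem:stdfin}
A well-typed standard interpretation is finite.
\end{lemma}

\begin{proof}
We show by induction on $s:\sigma$ that $\sem s_\rho\in\sem\sigma_\xi$, provided $\rho(x)\in\sem\tau_\xi$ for all free variables $x:\tau$ of~$s$. For variables and symbols this is assumed. For $\lambda x.s$ and $s\cdot t$ it follows from the definition of $X\to Y$. For $s*\tau$ take $Z=\sem\tau_\xi$ in the intersection. For $\Lambda\alpha.s$, the proviso also holds for every $\xi[\alpha:=Z]$, since $\alpha$ is not free in the types of the free variables; so the induction hypothesis gives membership in the intersection.

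The map $\rho$ with constant value $0$ satisfies the proviso for every term, and candidates are included in $\Fin$.
\end{proof}

\begin{example}
Let $@:\forall\alpha\forall\beta.(\alpha\to\beta)\to\alpha\to\beta$, with rules $@(\lambda x.s,t)\red s[x:=t]$. Put $\J(@)\cdot x\cdot y=x\cdot y\oplus|y|\oplus1$. This is safe in $x$ and in~$y$. It lies in $Y$ whenever $x\in X\to Y$ and $y\in X$. Finally, $\sem{@(\lambda x.s,t)}\ge\sem{s[x:=t]}\oplus1$. Hence the system terminates.
\end{example}

\section{Completeness of the method}\label{sec:complete}

We now prove the converse of Theorem~\ref{thm:pair}. The last clause of the statement says that finiteness, like safety, can be verified one operation at a time.

\begin{theorem}\label{thm:complete}
A countable, finitely branching PFS terminates if and only if some safe and finite interpretation orients all its rules strictly. The interpretation can be chosen so that $\J(\sy f)\in\Fin$, $V_\sigma\subseteq\Fin$, and all operations preserve finiteness of weights.
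\end{theorem}

For $\op{abs}_{\sigma\to\tau}(F)$ and $\op{gen}_\sigma(F)$, preservation means that the result is in $\Fin$ whenever $F$ maps $V_\sigma$, respectively $\Tc_\kappa$, into $\Fin$.

One direction is Theorem~\ref{thm:pair}. For the other, fix a terminating, countable, finitely branching PFS. By K\"onig's lemma, only finitely many reductions start from each term.

We will code a term by a table of its reducts, and let the operations read these tables. There are two obstacles. A continuous operation cannot tell a table entry from a large constant. Also, each finite part of its output depends on the body of an abstraction at only finitely many variables, and none of these need be fresh. We arrange that either kind of mistake happens only when the weight of the correct answer is large enough to hide it.

\subsection{Codes and tests}

Let $\len(s)$ be the length of $s$ when it is written out with normal types and with every variable annotated by its type or kind. A variable name counts as one letter, and the $i$-th symbol of the signature as $i$ letters. Put
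\[
w(s)=\max\Bigl\{\sum_{i=0}^n\len(s_i)^2\Bigm| n\ge0,\ s=s_0\red\dots\red s_n\Bigr\}.
\]
An \emph{abstraction} is a term $\lambda x.s$ or $\Lambda\alpha.s$, and $s$ is its \emph{body}.

\begin{lemma}\label{lem:w}
\begin{enumerate}
\item $w(s)\ge\len(s)$, and $s\red t$ implies $w(s)\ge w(t)+1$.
\item $w(s\cdot t)\ge w(s)+w(t)$ and $w(s*\tau)\ge w(s)$.
\item If $a$ is an abstraction with body $s$, then $w(a)\ge w(s)+\len(s)$.
\item $w$ is bounded on every set of terms of bounded length.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is clear. For item 2, perform a maximising reduction of $s$ and then one of $t$, and use $\len(s'\cdot t')^2\ge\len(s')^2+\len(t')^2$; the case $s*\tau$ needs only the first reduction. For item 3, perform a maximising reduction of $s$ under the binder. Every length grows by at least one, so the first summand alone grows by at least $\len(s)$. For item 4, there are finitely many terms of a given length up to bijective renaming of variables. Such renamings preserve $w$, because the rules are closed under replacements.
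\end{proof}

If $s\red^*u$, let $d(s,u)$ be the greatest length of a reduction from $s$ to~$u$. Identify the countably many pairs $(u,m)$ of a term and a natural number with the elements of~$\N$.

\begin{defn}
The \emph{code} of a term $s$ is $\code s=\op{tab}(w(s),a)$, where $a_{(u,m)}=m+d(s,u)$ if $s\red^*u$, and $a_{(u,m)}=0$ otherwise. For $x\in D$, a term $u$, $m\in\N$ and $n\in\mathbb Z$, we define a \emph{test} by
\[
x\models(u,m,n)\iff x(\iota_{(u,m)})\ge m+n\ \text{ and }\ |x|\ge w(u)+n.
\]
\end{defn}

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item If $s$ reduces to $t$ in at least $n$ steps, then $\code s\ge\code t\oplus n$.
\item Each test defines an open set, which is all of $D$ when $n\le-m-w(u)$.
\item If $x\models(u,m,n)$, then $x\oplus1\models(u,m,n+1)$.
\item $\code u\models(u,m,n)$ for all $n\le0$.
\item If $n\ge0$ and $\code s\models(u,m,n)$, then $s$ reduces to $u$ in at least $n$ steps, or $w(s)\ge m+n$.
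\end{enumerate}
\end{lemma}

\begin{proof}
If $s\red t$, then $w(s)\ge w(t)+1$, and $d(s,u)\ge d(t,u)+1$ for every reduct $u$ of~$t$. Hence $\code s\ge\code t\oplus1$, and item 1 follows. Items 2--4 are immediate. In item 5 we have $\max(w(s),a_{(u,m)})\ge m+n$. If $w(s)<m+n$, then $a_{(u,m)}\ge m+n>0$, so $u$ is a reduct of $s$ and $d(s,u)\ge n$.
\end{proof}

\subsection{Operations on codes}

Enumerate the variables of each type, and those of each kind, starting from index~$0$. For an abstraction $b$, let $b[j]$ be its body with the bound variable replaced by the $j$-th variable of the same type or kind. Call $j$ \emph{fresh} for $b$ if that variable is not free in~$b$. In that case $b[j]$ is the body of $b$, for a suitable name of the bound variable. The number $\len(b[j])$ does not depend on $j$, and it bounds the number of indices which are not fresh for~$b$.

In the next definition $m,n,n'$ range over $\N$, and $\vec x=(x_0,x_1,\dots)\in D^\N$.
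\begin{align*}
\op{app}_\sigma(x,y)&=(|x|+|y|)\sqcup\bigsqcup\bigl\{(\code{u\cdot v}\sqcap m)\oplus(n+n')\bigm| x\models(u,m,n),\ y\models(v,m,n')\bigr\},\\
\op{inst}_{\sigma,\tau}(x)&=|x|\sqcup\bigsqcup\bigl\{(\code{u*\tau}\sqcap m)\oplus n\bigm| x\models(u,m,n)\bigr\},\\
\op{bind}_\sigma(\vec x)&=\min_j(|x_j|+j)\sqcup\bigsqcup\bigl\{(\code b\sqcap m)\oplus n\bigm|\forall j.\ x_j\models(b[j],m,n-(j-m)^+)\bigr\}.
\end{align*}
Here $u$ ranges over the terms of type $\sigma$, $v$ over the terms for which $u\cdot v$ is a term, and $b$ over the abstractions of type~$\sigma$. We write $z^+=\max(z,0)$. We call the first part of each right-hand side its \emph{base}, and the members of the displayed set its \emph{contributions}.

\begin{lemma}\label{lem:ops}
These maps are continuous and send arguments of finite weight to $\Fin$. The first two are safe in each argument, and $\op{bind}_\sigma((x_j\oplus1)_j)\ge\op{bind}_\sigma(\vec x)\oplus1$.
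\end{lemma}

\begin{proof}
For $\op{app}$ and $\op{inst}$, continuity follows because tests are open. The base of $\op{bind}$ is continuous, since $\min_j(|x_j|+j)\ge K$ constrains only the $x_j$ with $j<K$. For fixed $b,m,n$, the numbers $w(b[j])$ are bounded by Lemma~\ref{lem:w}(4). So all but finitely many of the tests on the $x_j$ hold trivially, and their conjunction is open.

Adding $1$ to an argument of $\op{app}$ or $\op{inst}$, or to all the $x_j$, adds $1$ to the base. By Lemma~\ref{lem:test}(3), it also lets us raise $n$ or $n'$ by one in each contribution. This gives the stated inequalities.

Suppose the arguments have finite weight. Then the base is finite. In a contribution, the second half of each test bounds $n$, $n'$ and the lengths of $u$, $v$ and $b[0]$ by the weights of $x$, $y$ and~$x_0$. Thus $u\cdot v$, $u*\tau$ and $b$ have bounded length. By Lemma~\ref{lem:w}(4), the weights of the contributions are bounded.
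\end{proof}

\begin{lemma}\label{lem:hom}
For terms $s\cdot t$ and $s*\tau$ with $s:\sigma$, and for abstractions $a:\sigma$, we have respectively
\[
\op{app}_\sigma(\code s,\code t)=\code{s\cdot t},\qquad
\op{inst}_{\sigma,\tau}(\code s)=\code{s*\tau},\qquad
\op{bind}_\sigma\bigl((\code{a[j]})_j\bigr)=\code a.
\]
\end{lemma}

\begin{proof}
For $\ge$, take $u=s$, $v=t$, $b=a$ and $n=n'=0$. The tests hold for every $m$ by Lemma~\ref{lem:test}(4), and $\bigsqcup_m(x\sqcap m)=x$ for all~$x$. For $\le$ we bound the base and each contribution.

\emph{Application.} The base is $w(s)+w(t)\le w(s\cdot t)\le\code{s\cdot t}$. Consider a contribution. If $s$ reduces to $u$ in at least $n$ steps and $t$ to $v$ in at least $n'$ steps, then $\code{s\cdot t}\ge\code{u\cdot v}\oplus(n+n')$ by Lemma~\ref{lem:test}(1). Otherwise Lemma~\ref{lem:test}(5) gives $w(s)\ge m+n$ or $w(t)\ge m+n'$. The tests also give $w(s)\ge n$ and $w(t)\ge n'$. Hence the contribution is at most $m+n+n'\le w(s\cdot t)$.

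\emph{Type application.} The base is $w(s)\le w(s*\tau)$. For a contribution, either $s*\tau$ reduces to $u*\tau$ in at least $n$ steps, or $m+n\le w(s)\le w(s*\tau)$. Both cases give the bound as before.

\emph{Abstraction.} The least index $j$ which is fresh for $a$ is at most $\len(a[j])$. So the base is at most $w(a[j])+\len(a[j])\le w(a)$, by Lemma~\ref{lem:w}(3).

Consider the contribution of $b,m,n$. It suffices to show that $a$ reduces to $b$ in at least $n$ steps, or that $w(a)\ge m+n$. Let $k$ be the least index which is fresh for both $a$ and~$b$. Then $k\le\len(a[k])+\len(b[k])$.

If $k\le m$, then $\code{a[k]}\models(b[k],m,n)$. By Lemma~\ref{lem:test}(5), either $w(a)\ge w(a[k])\ge m+n$, or $a[k]$ reduces to $b[k]$ in at least $n$ steps. In the latter case we bind the $k$-th variable throughout this reduction. By freshness, the result is a reduction from $a$ to~$b$.

If $k>m$, the test at $k$ gives $w(a[k])\ge w(b[k])+n-(k-m)$. Therefore
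\[
w(a)\ge w(a[k])+\len(a[k])\ge m+n+\len(b[k])+\len(a[k])-k\ge m+n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $\J(\sy f)=\code{\sy f}$, and let $V_\sigma$ consist of the codes of the variables of type~$\sigma$. Use $\op{app}$ and $\op{inst}$ as above, and put
\[
\op{abs}_{\sigma\to\tau}(F)=\op{bind}_{\sigma\to\tau}\bigl((F(\code{z_j}))_j\bigr),\qquad
\op{gen}_{\forall\alpha:\kappa.\sigma}(F)=\op{bind}_{\forall\alpha:\kappa.\sigma}\bigl((F(\alpha_j))_j\bigr),
\]
where $z_j$ is the $j$-th variable of type $\sigma$ and $\alpha_j$ the $j$-th variable of kind~$\kappa$. By Lemma~\ref{lem:ops} this is a safe interpretation, and its operations preserve finiteness of weights.

Let $\delta$ be a replacement which sends term variables to variables, and let $\omega$ be its action on type constructors. We claim that
\[
\sem s_{\omega,\rho}=\code{\delta s}\qquad\text{if }\rho(x)=\code{\delta x}\text{ for all }x\in\FV(s).
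\]
This follows by induction on $s$ from Lemma~\ref{lem:hom}. When $s$ is an abstraction, the induction hypothesis for $\delta[x:=z_j]$ or $\delta[\alpha:=\alpha_j]$ shows that the $j$-th argument of $\op{bind}$ is $\code{(\delta s)[j]}$.

Taking $\delta$ to be the identity gives $\#s=w(s)$, so $\J$ is finite. Every admissible valuation comes from some such~$\delta$. For a rule $\ell\red r$ we have $\delta\ell\red\delta r$, and hence $\code{\delta\ell}\ge\code{\delta r}\oplus1$. Thus $\ell\succ^\J r$.
\end{proof}

\begin{remark}
Finite branching cannot be dropped. The system with rules $\sy f(x)\red x$ and $\sy a\red\sy f^n(\sy b)$ for all $n$ terminates, but the reductions from $\sy a$ have no common bound. Nor can the theorem be restricted to standard interpretations: they give equal values to the two sides of $(\Lambda\alpha.s)*\tau\red s[\alpha:=\tau]$.
\end{remark}

\section{A larger example: full IPC2}\label{sec:ipc}

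We use the presentation of IPC2 in~\cite[Section~7]{CK}, and allow quantifiers of every kind~$\kappa$. The type constructor symbols are $\bot:*$, $\sy{and},\sy{or}:*\Rightarrow*\Rightarrow*$, and $\exists_\kappa:(\kappa\Rightarrow*)\Rightarrow*$. The function symbols are as follows, where $i\in\{1,2\}$, $\varphi$ has kind $\kappa\Rightarrow*$, and $\gamma,\gamma'$ have kind~$\kappa$.
\[
\begin{array}{rl@{\qquad}rl}
@:&\forall\alpha\beta.(\alpha\to\beta)\to\alpha\to\beta&
\sy{tapp}:&\forall\varphi\gamma.(\forall\gamma'.\varphi\gamma')\to\varphi\gamma\\
\sy{pair}:&\forall\alpha\beta.\alpha\to\beta\to\sy{and}\,\alpha\,\beta&
\sy{pr}^i:&\forall\alpha_1\alpha_2.\sy{and}\,\alpha_1\,\alpha_2\to\alpha_i\\
\sy{in}^i:&\forall\alpha_1\alpha_2.\alpha_i\to\sy{or}\,\alpha_1\,\alpha_2&
\epsilon:&\forall\alpha.\bot\to\alpha\\
\sy{ext}:&\forall\varphi\gamma.\varphi\gamma\to\exists_\kappa\varphi&
\sy{let}:&\forall\varphi\beta.\exists_\kappa\varphi\to(\forall\gamma.\varphi\gamma\to\beta)\to\beta\\
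\sy{case}:&\multicolumn{3}{l}{\forall\alpha_1\alpha_2\beta.\sy{or}\,\alpha_1\,\alpha_2\to(\alpha_1\to\beta)\to(\alpha_2\to\beta)\to\beta}
\end{array}
\]
The $\beta$-rules are
\[
\begin{array}{rcl@{\qquad}rcl}
@(\lambda x.s,t)&\red&s[x:=t]&
\sy{case}(\sy{in}^i(u),\lambda x_1.s_1,\lambda x_2.s_2)&\red&s_i[x_i:=u]\\
\sy{tapp}_{\varphi,\tau}(\Lambda\gamma.s)&\red&s[\gamma:=\tau]&
\sy{let}(\sy{ext}_{\varphi,\tau}(u),\Lambda\gamma.\lambda x.s)&\red&s[\gamma:=\tau][x:=u]\\
\sy{pr}^i(\sy{pair}(s_1,s_2))&\red&s_i
\end{array}
\]
Call the last two arguments of $\sy{case}$ and the last argument of $\sy{let}$ \emph{branches}. A \emph{frame} is a context $E=\sy f(u_1,\dots,\Box,\dots,u_k)$, where $k$ is the arity of $\sy f$ and the hole is an argument other than a branch. The permutative rules are the following, for all frames $E$, with the bound variables not free in~$E$.
\[
\begin{array}{rcl}
E[\epsilon(u)]&\red&\epsilon(u)\\
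E[\sy{case}(u,\lambda x_1.s_1,\lambda x_2.s_2)]&\red&\sy{case}(u,\lambda x_1.E[s_1],\lambda x_2.E[s_2])\\
E[\sy{let}(u,\Lambda\gamma.\lambda x.s)]&\red&\sy{let}(u,\Lambda\gamma.\lambda x.E[s])
\end{array}
\]
On the right, the result type is adjusted to that of~$E$. We call this system $\mathrm{IPC}_\omega$. It contains the 28 rules of IPC2: take $\kappa=*$, and put the hole in the first argument of $@$, $\sy{tapp}$, $\sy{pr}^1$, $\sy{pr}^2$, $\epsilon$, $\sy{case}$ or~$\sy{let}$.

\subsection{Pairs and packages}

For conjunction we use Church pairs. Following~\cite{CK}, we use them for disjunction too. Put $\langle x,y\rangle=\blam d.\,d\cdot x\cdot y$ and $\pi^ix=x\cdot(\blam d_1.\blam d_2.d_i)$, so that $\pi^i\langle x_1,x_2\rangle=x_i$. For candidates $X,Y$, the set
\[
X\times Y=\{x\mid\pi^1x\in X,\ \pi^2x\in Y\}
\]
is a candidate. Indeed $|x|\le|\pi^1x|$, and each $\pi^i$ is monotone, fixes constants and commutes with $\oplus$ and~$\otimes$.

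For the existential quantifier, we want every element of $D$ to determine a set of witnesses, independently of the branch that will consume them. Let $e_0,e_1,\dots$ enumerate the compact elements of~$D$.

\begin{defn}
Let $\op{box}(x)=\op{tab}(0,a)$, where $a_j=\infty$ if $e_j\le x$, and $a_j=0$ otherwise. Put
\[
W(x)=\{e_j\mid x(\iota_j)\ge j\},\qquad\op{open}(x,g)=\bigsqcup_{e\in W(x)}g\cdot e.
\]
For $U\subseteq D$, let $\op{Box}(U)$ consist of those $x\in\Fin$ for which there are a finite set $A\subseteq U$ and $n\in\N$ such that $x(\iota_j)\le n$ whenever $e_j$ is below no member of~$A$.
\end{defn}

The conditions $e_j\le x$ and $x(\iota_j)\ge j$ are open, so $\op{box}$ and $\op{open}$ are continuous. The threshold $j$ ensures that a finite constant has only finitely many witnesses.

\begin{lemma}\label{lem:box}
\begin{enumerate}
\item $\op{open}(\op{box}(x),g)\ge g\cdot x$ and $\op{open}(x,g\oplus1)=\op{open}(x,g)\oplus1$.
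\item $\op{Box}(U)$ is a candidate, and it contains $\op{box}(x)$ for all $x\in U$.
\item Suppose $U$ contains all compact elements, $Y$ is a candidate, and $g\cdot y\in Y$ for all $y\in U$. Then $\op{open}(x,g)\in Y$ for all $x\in\op{Box}(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The set $W(\op{box}(x))$ contains all compact elements below $x$. Their directed supremum is $x$, so the inequality follows by continuity. The equation holds because $W(x)$ contains $e_0$ and is therefore non-empty.

2. Clearly $\op{Box}(U)$ contains $\N$ and is downward closed. For a sum or product, take the union of the two finite sets and the sum or product of the two bounds. For $\op{box}(x)$, take $A=\{x\}$ and $n=0$.

3. Choose $A$ and $n$ for~$x$. If $x(\iota_j)\ge j$, then $j\le n$ or $e_j$ is below a member of~$A$. Hence
\[
\op{open}(x,g)\le\bigoplus_{y\in A}g\cdot y\ \oplus\ \bigoplus_{j\le n}g\cdot e_j.
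\]
This finite sum lies in $Y$, and $Y$ is downward closed.
\end{proof}

\subsection{The interpretation}

All symbols are interpreted by one formula. Let $x_1,\dots,x_r$ stand for the arguments of $\sy f$ which are not branches, and $\vec g$ for its branches. We take the standard interpretation with
\begin{equation}\label{eq:J}
\J(\sy f)\cdot x_1\cdots x_r\cdot\vec g=4^{|x_1|+\dots+|x_r|}\otimes\bigl(c_{\sy f}(x_1,\dots,x_r,\vec g)\oplus1\bigr).
\end{equation}
Here $4^\infty=\infty$, and the \emph{cores} $c_{\sy f}$ are the following continuous maps.
\[
\begin{array}{rcl@{\qquad}rcl}
c_@(x,y)&=&x\cdot y&c_{\sy{tapp}}(x)&=&x\\
c_{\sy{pair}}(x,y)&=&\langle x,y\rangle&c_{\sy{pr}^i}(x)&=&\pi^ix\\
c_{\sy{in}^1}(x)&=&\langle x,0\rangle&c_\epsilon(x)&=&0\\
c_{\sy{in}^2}(x)&=&\langle0,x\rangle&c_{\sy{case}}(x,g_1,g_2)&=&g_1\cdot\pi^1x\oplus g_2\cdot\pi^2x\\
c_{\sy{ext}}(x)&=&\op{box}(x)&c_{\sy{let}}(x,g)&=&\op{open}(x,g)
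\end{array}
\]

Call a monotone map $F:D\to D$ \emph{steep} if $F(x)\ge1$ and $F(x\oplus1)\ge4\otimes F(x)$ for all~$x$. Since the cores are monotone, the right-hand side of~\eqref{eq:J} is steep in each~$x_i$.

\begin{lemma}\label{lem:ipcsafe}
This interpretation is safe and finite.
\end{lemma}

\begin{proof}
A steep map is safe, as $4\otimes F(x)\ge F(x)\oplus1$. The cores of $\sy{case}$ and $\sy{let}$ are safe in each branch, the latter by Lemma~\ref{lem:box}(1). Adding $1$ and multiplying by a factor $\ge1$ preserves this. So Lemma~\ref{lem:stdsafe} applies.

For finiteness we use Lemma~\ref{lem:stdfin}, with
\begin{gather*}
\TM(\bot)=\Fin,\qquad\TM(\sy{and})(X)(Y)=\TM(\sy{or})(X)(Y)=X\times Y,\\
\TM(\exists_\kappa)(\Phi)=\op{Box}(U_\Phi),\qquad\text{where }U_\Phi=\bigcup_{Z\in\Cb_\kappa}\Phi(Z).
\end{gather*}
Suppose the arguments in~\eqref{eq:J} lie in the candidates denoted by their types. Then the power of $4$ is a natural number, so it suffices that the core lies in the candidate of the result type. For $\sy{ext}$ this is Lemma~\ref{lem:box}(2). For $\sy{let}$, the branch $g$ lies in $\Phi(Z)\to Y$ for every $Z$, so it maps $U_\Phi$ into~$Y$. The set $U_\Phi$ contains all compact elements by Lemma~\ref{lem:cand}, so Lemma~\ref{lem:box}(3) applies. For the other symbols the claim follows directly from the definitions of $\to$, $\times$ and the intersection, using that candidates contain $0$ and are closed under~$\oplus$.
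\end{proof}

One inequality accounts for all the permutative rules.

\begin{lemma}\label{lem:steep}
If $F$ is steep, $y\in D$ and $1\le K\le\infty$, then
\[
F\bigl(K\otimes(y\oplus1)\bigr)\ge K\otimes\bigl(2\otimes F(y)\oplus1\bigr)\oplus1.
\]
\end{lemma}

\begin{proof}
Let $K$ be finite. We have $K\otimes(y\oplus1)\ge y\oplus K$ and $4^K\ge3K+1$. Using $F(y)\ge1$, the left-hand side is therefore at least
\[
4^K\otimes F(y)\ge(3K+1)\otimes F(y)\ge 2K\otimes F(y)\oplus K\oplus1.
\]
If $K=\infty$, the left-hand side is at least $F(y\oplus n)\ge4^n$ for every $n$, so it is the greatest element of~$D$.
\end{proof}

\begin{theorem}\label{thm:ipc}
The interpretation~\eqref{eq:J} strictly orients every rule of $\mathrm{IPC}_\omega$. Hence $\mathrm{IPC}_\omega$, and in particular full IPC2, terminates, and every rewrite step lowers the natural number~$\#s$.
\end{theorem}

\begin{proof}
Fix a valuation~$\rho$. By~\eqref{eq:J}, the value of an applied symbol is at least its core plus one. In a $\beta$-rule we apply this to the outer symbol, and we replace the inner symbol, if there is one, by its core. This gives
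\begin{align*}
\sem{@(v,t)}&\ge\sem v\cdot\sem t\oplus1,&
\sem{\sy{case}(\sy{in}^i(u),v_1,v_2)}&\ge\sem{v_i}\cdot\sem u\oplus1,\\
\sem{\sy{tapp}(v)}&\ge\sem v\oplus1,&
\sem{\sy{let}(\sy{ext}(u),v)}&\ge\sem v\cdot\sem u\oplus1,\\
\sem{\sy{pr}^i(\sy{pair}(s_1,s_2))}&\ge\sem{s_i}\oplus1,
\end{align*}
where the inequality for $\sy{let}$ uses Lemma~\ref{lem:box}(1). Standard interpretations ignore types and respect substitution, so all $\beta$-rules are strictly oriented.

Now consider a permutative rule with frame $E=\sy f(u_1,\dots,\Box,\dots,u_k)$. The map
\[
F(d)=\J(\sy f)\cdot\sem{u_1}_\rho\cdots d\cdots\sem{u_k}_\rho
\]
is steep, and it does not depend on the values of the variables bound in the rule. Put $z=\sem u_\rho$ and $K=4^{|z|}$. The two sides of the rule have the values $F(K\otimes(y\oplus1))$ and $K\otimes(y'\oplus1)$, where $y$ and $y'$ are as follows.
\begin{itemize}
\item For $\epsilon$, we have $y=y'=0$.
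\item For $\sy{case}$, put $y_i=\sem{s_i}_{\rho[x_i:=\pi^iz]}$. Then $y=y_1\oplus y_2$ and $y'=F(y_1)\oplus F(y_2)$.
\item For $\sy{let}$, put $y_e=\sem s_{\rho[x:=e]}$. Then $y=\bigsqcup_{e\in W(z)}y_e$ and $y'=\bigsqcup_{e\in W(z)}F(y_e)$.
\end{itemize}
In each case $y'\le2\otimes F(y)$, because $F$ is monotone. So Lemma~\ref{lem:steep} orients the rule strictly. Lemma~\ref{lem:ipcsafe} and Theorem~\ref{thm:pair} give the remaining claims.
\end{proof}

\section{The limits of polynomial interpretations}\label{sec:no}

Finally we show that a better choice of polynomials could not have given Theorem~\ref{thm:ipc}.

We first recall the setting of~\cite[Sections 4--6]{CK}. In this section, $\oplus$ and $\otimes$ are syntax. The \emph{polynomial calculus} is unrestricted $\sy F_\omega$ over a type $\nat$, with numerals and with constants
\[
\oplus,\otimes:\forall\alpha.\alpha\to\alpha\to\alpha,\qquad
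\lift:\forall\alpha.\nat\to\alpha,\qquad\flatten:\forall\alpha.\alpha\to\nat.
\]
Its reduction $\leadsto$ extends $\beta$-reduction. At type $\nat$, the constants $\oplus$ and $\otimes$ compute on numerals, while $\lift\,s$ and $\flatten\,s$ reduce to~$s$. At arrow types, for $\circ\in\{\oplus,\otimes\}$,
\[
s\circ t\leadsto\lambda x.\,s\,x\circ t\,x,\qquad
\lift\,s\leadsto\lambda x.\,\lift\,s,\qquad
\flatten\,s\leadsto\flatten(s\,(\lift\,0)).
\]
At quantified types the rules are the same with $\Lambda$ for $\lambda$, and with a fixed closed type constructor in place of $\lift\,0$. We write $\succeq,\succ$ for the orderings of~\cite{CK} on this calculus, and $\approx$ for ${\succeq}\cap{\preceq}$. The following facts are proved there.
\begin{enumerate}
\item[(P1)] The relation $\leadsto$ preserves types, terminates and is confluent. Every closed term of type $\nat$ reduces to a numeral, its \emph{value}.
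\item[(P2)] $s\succeq t$ holds exactly when, for all closing replacements $\delta$ and all closed arguments $\vec u$ leading to type $\nat$, the value of $(\delta s)\vec u$ is at least that of $(\delta t)\vec u$. The same holds for $\succ$ with strict inequality.
\item[(P3)] If $s\succeq s'$, then $t[x:=s]\succeq t[x:=s']$.
\item[(P4)] For numerals $n,m$: $\lift\,n\circ\lift\,m\approx\lift(n\circ m)$ and $\flatten(\lift\,n)\approx n$.
\end{enumerate}
A \emph{polynomial interpretation} replaces each symbol of a PFS by a closed type constructor or closed term of this calculus, respecting kinds and types. It is \emph{safe} if each function symbol is replaced by a term $\Lambda\vec\alpha.\lambda x_1\dots x_k.t$, with $k$ its arity, such that $s\succ s'$ implies $t[x_i:=s]\succ t[x_i:=s']$ for each~$i$.

\begin{theorem}\label{thm:no}
No safe polynomial interpretation of IPC2 weakly orients all instances of both the rule~\eqref{eq:star} and the $\beta$-rule for $\sy{let}$. In particular, rule removal with safe polynomial interpretations cannot remove a single rule from IPC2.
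\end{theorem}

We will show that~\eqref{eq:star} forces $\sy{let}$ to be of degree at most one in a constant branch, whatever the package. On the other hand, the $\beta$-rule forces degree at least two when the package is a square $s\otimes s$.

To trace this square through a reduction, extend the calculus by a marker $\sy{sq}_\sigma(s):\sigma$ for $s:\sigma$. Reduction is allowed inside the marker, and we add the rules
\[
\sy{sq}_{\sigma\to\tau}(s)\leadsto\lambda x.\sy{sq}_\tau(s\,x),\qquad
\sy{sq}_{\forall\alpha.\sigma}(s)\leadsto\Lambda\alpha.\sy{sq}_\sigma(s\,\alpha).
\]
Let $t^\otimes$ and $t^0$ result from $t$ by replacing every $\sy{sq}_\sigma(s)$ by $s\otimes s$ and by $\lift_\sigma0$, respectively. Both translations commute with substitution. Inspection of the rules shows that $t\leadsto u$ implies $t^\otimes\leadsto^+u^\otimes$ and $t^0\leadsto^*u^0$. So the extended calculus terminates, by~(P1).

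Fix variables $\varphi$ of kind $*\Rightarrow*$ and $\alpha,\beta$ of kind $*$, and a variable $f:\forall\gamma.\varphi\gamma\to\beta$.

\begin{lemma}\label{lem:nf}
Let $t$ be a normal term of the extended calculus whose type is an atom, and whose free variables other than $f$ have atoms as types. Then $t$ is a numeral, a variable, or one of
\[
t_1\oplus t_2,\quad t_1\otimes t_2,\quad\sy{sq}(t_1),\quad\lift\,t_1,\quad\flatten\,t_1,\quad f\,\sigma\,t_1,
\]
where $t_1$ and $t_2$ again satisfy the hypotheses.
\end{lemma}

\begin{proof}
The term $t$ is not an abstraction and is normal. So it is a variable, numeral, constant or marked term, applied to some arguments. Since the type of $t$ is an atom, a head $f$, $\oplus$, $\otimes$, $\lift$ or $\flatten$ has received at least the arguments displayed. The type subscript of a constant or marker at the head is then an atom, as otherwise there would be a redex. Hence the displayed arguments have atoms as types, and there are no further arguments.
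\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Suppose there is such an interpretation. Let $L$ and $X$ interpret $\sy{let}$ and $\sy{ext}$, and let $\psi$ interpret~$\exists$. Put $\varphi_0=\lambda\gamma.\nat$. For closed $s:\psi\varphi_0$ and $c\in\N$, let $p_s(c)$ be the value of
\[
L\,\varphi_0\,\nat\,s\,(\Lambda\gamma.\lambda x.c).
\]
Normalise this term with $c$ as a variable. By Lemma~\ref{lem:nf}, $p_s$ is a polynomial with coefficients in~$\N$.

\medskip\noindent\emph{Step 1: every $p_s$ has degree at most one.}
By safety, $p_{\lift\,1}$ is strictly increasing, so its degree $d$ is at least~$1$. Treating $n$ as a variable too, $p_{\lift\,n}(c)$ is a polynomial in $n$ and $c$ with coefficients in~$\N$. Hence $\deg p_{\lift\,n}\le d$ for all $n\in\N$.

Take the instance of~\eqref{eq:star} in which the three displayed subterms $s,t,u$ are distinct free variables. Close it by giving them the values $s$, $\lift\,1$ and $\Lambda\gamma.\lambda x.c$, with $\varphi_0$ for both type constructors and $\nat$ as the result type. Weak orientation gives
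\begin{equation}\label{eq:deg}
p_S(c)\ge p_s(p_{\lift\,1}(c))\quad\text{for all }c,\qquad\text{where }S=L\,\varphi_0\,(\psi\varphi_0)\,s\,(\Lambda\gamma.\lambda x.\lift\,1).
\end{equation}
Now $S$ is an instance of $L\,\varphi_0\,\beta\,s\,(\Lambda\gamma.\lambda x.\lift_\beta1)$, whose only free variable is~$\beta$. By Lemma~\ref{lem:nf}, the normal form of the latter term is built from numerals by $\oplus$, $\otimes$, $\lift$ and $\flatten$, at the types $\nat$ and~$\beta$. Substitute $\psi\varphi_0$ for $\beta$ and apply (P3) and (P4) from the inside out. This gives $S\approx\lift\,n$ for some~$n$. So $\deg p_S\le d$, and~\eqref{eq:deg} forces $\deg p_s\le1$.

\medskip\noindent\emph{Step 2: a generic squared package.}
Let $a:\varphi\alpha$ be a variable, and let $N$ be a normal form of
\[
M=L\,\varphi\,\beta\,\sy{sq}_{\psi\varphi}(X\,\varphi\,\alpha\,a)\,f.
\]
The variable $\alpha$ is not free in $M^0$, and $M^0\leadsto^*N^0$. So $\alpha$ is not free in~$N^0$.

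We close $N^\otimes$ in two ways. Write $\nu$ for $\nat\to\nat$.
\[
\begin{array}{c|cccc}
&\varphi&\alpha,\beta&a&f\\\hline
\theta_1&\lambda\gamma.\nu&\nu&\lambda y.y&\Lambda\gamma.\lambda x.x\\
\theta_2&\varphi_0&\nat&1&\Lambda\gamma.\lambda x.c
\end{array}
\]
Let $t$ be one of the subterms of $N$ reached by Lemma~\ref{lem:nf}. Its type is $\nat$, $\alpha$, $\beta$ or some $\varphi\sigma$. Let $P_t(y)$ be the function computed by $\theta_1(t^\otimes)$, taken to be constant when $t:\nat$. Let $Q_t(c)$ be the value of $\theta_2(t^\otimes)$. These are polynomials with coefficients in $\N$. Indeed, $\oplus$, $\otimes$ and $\sy{sq}$ act on both as sum, product and square, and the other cases are as follows.
\[
\begin{array}{c|ccccc}
t&n&a&\lift\,t_1&\flatten\,t_1&f\,\sigma\,t_1\\\hline
P_t&n&y&P_{t_1}&P_{t_1}(0)&P_{t_1}\\
Q_t&n&1&Q_{t_1}&Q_{t_1}&c
\end{array}
\]
We prove four claims, each by induction on~$t$.
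\begin{enumerate}
\item[(i)] \emph{If $P_t$ is not the zero polynomial, then neither is $Q_t$.} This is read off the clauses above.
\item[(ii)] \emph{If the type of $t$ is neither $\beta$ nor $\varphi\alpha$, then $P_t$ is constant.} For type $\nat$ this holds by definition. At the other types, $t$ is built by $\oplus$, $\otimes$ and $\sy{sq}$ from terms $\lift\,t_1$ with $t_1:\nat$.
\item[(iii)] \emph{If $t:\beta$ and $P_t$ is not constant, then $\deg Q_t\ge1$.} The case $\lift\,t_1$ does not arise, and $f\,\sigma\,t_1$ has $Q_t=c$. In a sum, product or square, some operand $t_i$ has non-constant $P_{t_i}$, and the induction hypothesis applies to it. In a product the other operand has non-zero $P$, hence non-zero $Q$ by~(i).
\item[(iv)] \emph{If in addition $\alpha$ is not free in $t^0$, then $\deg Q_t\ge2$.} Sums and products are treated as in~(iii). For $\sy{sq}(t_1)$, apply (iii) to~$t_1$. If $t=f\,\sigma\,t_1$, then $\sigma\ne\alpha$, so $P_t$ is constant by (ii) and this case does not arise.
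\end{enumerate}

\medskip\noindent\emph{Step 3: the contradiction.}
Let $s_i=\theta_i(X\,\varphi\,\alpha\,a)$. Since $\otimes$ acts pointwise and $n^2\ge n$ in $\N$, (P2) gives $s_1\otimes s_1\succeq s_1$. By (P3) and the weak orientation of the instance $\sy{let}(\sy{ext}(z),\Lambda\gamma.\lambda x.x)\red z$ of the $\beta$-rule,
\[
\theta_1(M^\otimes)\succeq L\,(\lambda\gamma.\nu)\,\nu\,s_1\,(\Lambda\gamma.\lambda x.x)\succeq\lambda y.y.
\]
As $M^\otimes\leadsto^*N^\otimes$, we get $P_N(y)\ge y$ for all $y$, so $P_N$ is not constant. By (iv), $\deg Q_N\ge2$. But $Q_N(c)$ is the value of $\theta_2(M^\otimes)$, which is $p_{s_2\otimes s_2}(c)$. This contradicts Step~1.
\end{proof}

\section{Conclusions and future work}

Continuous functionals on one fixed lattice characterise termination of countable, finitely branching PFSs. They also give a short termination proof for full IPC2, whose presentation as a PFS in~\cite{CK} lies beyond all safe polynomial interpretations.

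The completeness proof builds its interpretation from the rewrite relation, so it offers no way of searching for one. For automation, it would be useful to isolate a decidable set of calculation rules for exponentials and for $\op{open}$. Two further questions remain open. We do not know whether finite branching in Theorem~\ref{thm:complete} can be weakened to the necessary condition that the reductions from each term have bounded length. Nor do we have a characterisation of the systems for which standard interpretations suffice.

\end{document}
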